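\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\op}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\renewcommand{\d}{\mathrm d}

\title{Almost Sure Exponential Stability of Regime-Switching Jump Diffusions: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
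\maketitle

\begin{abstract}
This paper concerns the Lyapunov criterion of Chao, Wang, Zhu and Zhu for almost sure exponential stability of regime-switching jump diffusions. Two scalar examples show that the criterion is false as stated. It becomes true when its two logarithmic conditions are truncated. We give a short proof of the corrected criterion, based on one convexity inequality and the maximal inequality for supermartingales. The original conclusion follows, with the original constant, whenever the Lyapunov function is comparable to $|x|^p$, and in several other cases. Under exactly the original hypotheses, the same method proves the original bound with $\liminf$ in place of $\limsup$.
\end{abstract}

\section{Introduction}\label{sect-intro}

Many models in finance, engineering and biology combine small fluctuations, sudden shocks and changes of environment. Regime-switching jump diffusions describe all three in one equation; see \citet{Applebaum}, \citet{MaoY} and \citet{YinZ} for background. Each of these sources of randomness can stabilize an equilibrium, and one would like to read this effect from a Lyapunov function $V$.

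The main result of \citet{CWZZ}, their Theorem 3.1, is a criterion of this kind. It is modelled on a theorem of \citet{ApplS} for equations without switching. It bounds the sample Lyapunov exponent by the growth rate of $V$ in the mean, less three corrections that come from the Brownian motion, the jumps and the switching. Its proof first shows that the solution never reaches the origin. It then applies It\^o's formula to $\log V$, followed by the exponential martingale inequality, the Borel--Cantelli lemma and dominated convergence. The closest related result is \citet[Theorem 3.1]{YuanB}, for Markovian switching in Hilbert space. It follows the same route, but assumes a two-sided bound on $V$ and second moment conditions on the jumps of $\log V$. The recent criterion of \citet[Theorem 10]{Liu} for impulsive systems also uses that route and a two-sided bound.

Our aim is a simpler proof. We do not prove \citet[Theorem 3.1]{CWZZ} in its full stated generality, because in that generality \emph{it is false}. Examples \ref{ex-jump} and \ref{ex-switch} satisfy all of its hypotheses with a negative bound, and yet their sample Lyapunov exponent is $0$. The first has no effective switching and the second has no jumps.

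We prove the following instead. Theorem \ref{thm-main} gives the bound with the jump and switching corrections truncated, which amounts to exchanging a limit and an infimum in the hypotheses. It needs no upper bound on $V$, no moment condition on the jumps of $\log V$, and no condition that keeps the solution away from the origin. Corollary \ref{coro-original} lists cases in which the truncation costs nothing. These include the Lyapunov functions to which \citet{CWZZ} apply their theorem. Theorem \ref{thm-liminf} shows that the original hypotheses, with nothing added, give the original bound for the lower limit.

The proof is short because it estimates $\op V^\theta$ for small $\theta>0$, pointwise, before any probability is used. The only probabilistic input is then that a nonnegative supermartingale has bounded paths. The ingredients have a long history. Small powers of a Lyapunov function, and the passage from a supermartingale to exponential decay, go back to \citet{Khas}; the latter is also used in \citet[Theorem 3.4(b)]{CWZZ}. Our supermartingale is essentially the one behind the exponential martingale inequality. The function $\varphi_\theta$ below is, up to a factor, the integrand of the Hellinger process \citep[Chapter IV]{JacodS}. In discrete time, \citet{PemR} observed that a negative drift carried by rare large jumps can be ineffective, and that truncating the drift condition is a remedy. What we add is the estimate of Lemma \ref{lem-power}, its two applications, and the counterexamples.

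Section \ref{sect-formulation} sets up the equation and proves the supermartingale lemma. Section \ref{sect-general} contains the stability results, Section \ref{sect-examples} the counterexamples, and Section \ref{sect-conclusion} some closing remarks. The proof of Theorem \ref{thm-liminf} is in Appendix \ref{sect-appendix}.

We write $\R^n_0=\R^n\setminus\{0\}$, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $\log0=-\infty$. A prime on a matrix denotes its transpose, and $Df$ and $D^2f$ are the gradient and Hessian in $x$. Results of \citet{CWZZ} are numbered as in the arXiv version.

\section{Formulation}\label{sect-formulation}

We work on a filtered probability space satisfying the usual conditions. It carries an $n$-dimensional Brownian motion $W$ and an independent Poisson random measure $N$ on $[0,\infty)\times\R^n_0$ with L\'evy measure $\nu$. Put $\tilde N(\d t,\d z)=N(\d t,\d z)-\nu(\d z)\d t$. The equation is
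\begin{equation}\label{eq-sde}
\d X(t)=b(X(t),\al(t))\d t+\sigma(X(t),\al(t))\d W(t)+\int_{\R^n_0}\gamma(X(t-),\al(t-),z)\tilde N(\d t,\d z),
\end{equation}
with measurable coefficients and $(X(0),\al(0))=(x_0,\al_0)\in\R^n_0\times\M$, where $\M=\{1,\dots,m\}$. The component $\al$ is driven by a further independent Poisson measure and moves from $i$ to $j\ne i$ at rate $q_{ij}(X(t-))$. We set $q_{ii}=-\sum_{j\neq i}q_{ij}$ and $Q=(q_{ij})$. The following two assumptions are those of \citet{CWZZ}, and they are in force throughout.

\begin{assumption}\label{assump-0}
For each $i\in\M$, the quantities $b(0,i)$, $\sigma(0,i)$ and $\int\gamma(0,i,z)\nu(\d z)$ vanish.
\end{assumption}

\begin{assumption}\label{assump-lip}
There is $\kappa>0$ such that, for all $x,y\in\R^n$ and $i\in\M$, we have $q_{ij}(x)\le\kappa$ for $j\neq i$, and
\begin{gather*}
|b(x,i)-b(y,i)|^2+|\sigma(x,i)-\sigma(y,i)|^2+\int|\gamma(x,i,z)-\gamma(y,i,z)|^2\nu(\d z)\le\kappa|x-y|^2,\\
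\int\bigl[|\gamma(x,i,z)|^2+|x\cdot\gamma(x,i,z)|\bigr]\nu(\d z)\le\kappa|x|^2.
\end{gather*}
\end{assumption}

The system then has a unique nonexplosive c\`adl\`ag solution \citep{ZhuYB}, with generator
\begin{align*}
\op f(x,i)={}&Df(x,i)\cdot b(x,i)+\tfrac12\operatorname{tr}\bigl(\sigma\sigma'(x,i)D^2f(x,i)\bigr)+\sum_{j\ne i}q_{ij}(x)[f(x,j)-f(x,i)]\\
&+\int\bigl[f(x+\gamma(x,i,z),i)-f(x,i)-Df(x,i)\cdot\gamma(x,i,z)\bigr]\nu(\d z).
\end{align*}
If $f\ge0$ is $C^2$ near $x$, the integral is well defined in $(-\infty,\infty]$. Indeed, Taylor's formula controls the small values of $\gamma$, and the remaining values have finite $\nu$-mass and finite first moment.

\begin{defn}
The origin is \emph{almost surely exponentially stable} if there is $c>0$ such that $\limsup_{t\to\infty}t^{-1}\log|X(t)|\le-c$ a.s.\ for every initial condition.
\end{defn}

\citet{CWZZ} make one more assumption, which we use only where we say so.

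\begin{assumption}\label{assump-jump}
There is $\varrho\in(0,1]$ such that, for all $x\neq0$ and $i\in\M$, we have $|x+\gamma(x,i,z)|\ge\varrho|x|$ for $\nu$-almost all $z$.
\end{assumption}

We use It\^o's formula in the following standard form. Let $f(t,x,i)\ge0$ be of class $C^{1,2}$, let $O\subset\R^n$ be open, and suppose that $(\partial_t+\op)f\le gf$ for $x\in O$, where $g$ is Borel and bounded on bounded subsets of $[0,\infty)\times O\times\M$. Then the process
\begin{equation}\label{eq-Z}
Z(t)=f(t,X(t),\al(t))\exp\Bigl\{-\int_0^tg(s,X(s),\al(s))\d s\Bigr\},
\end{equation}
stopped when $X$ leaves $O$, is a nonnegative local supermartingale, and hence a supermartingale. No growth condition on $f$ is needed: the inequality bounds $\int_{|\gamma|>1}f(t,x+\gamma,i)\nu(\d z)$ on bounded sets, so the large jumps can be compensated. The next lemma allows $f$ to be nonsmooth at the origin.

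\begin{lem}\label{lem-super}
Let $f:[0,\infty)\times\R^n\times\M\to[0,\infty)$ be continuous, and positive and of class $C^{1,2}$ for $x\ne0$. Suppose that $(\partial_t+\op)f\le gf$ for $x\ne0$, where $g$ is Borel and bounded on compact subsets of $[0,\infty)\times\R^n_0\times\M$. Then there is a finite random variable $\xi$ such that, almost surely,
\[
\log f(t,X(t),\al(t))\le\xi+\int_0^tg(s,X(s),\al(s))\d s\qquad\text{for all $t$ with }X(t)\ne0.
\]
\end{lem}

\begin{proof}
For $k>1/|x_0|$ let $\tau_k=\inf\{t:|X(t)|\le1/k\}$, and let $\tau=\lim_k\tau_k$. Since $\op|x|^2\le K|x|^2$ for some $K>0$, the process $e^{-Kt}|X(t)|^2$ is a supermartingale. Optional stopping gives $\E[e^{-Kt}|X(t)|^2;\tau_k\le t]\le k^{-2}$. Letting $k\to\infty$ and using right continuity, we get $X(t)=0$ for all $t\ge\tau$ a.s. It therefore suffices to show that $\sup_{t<\tau}Z(t)<\infty$ a.s., with $Z$ as in \eqref{eq-Z}.

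Let $\chi_k:\R^n\to[0,1]$ be smooth, equal to $0$ near the origin and to $1$ for $|x|\ge1/k$. Then $\chi_kf$ is $C^{1,2}$ and $\chi_kf\le f$. So on $O=\{|x|>1/k\}$, where $\chi_kf=f$, we have $(\partial_t+\op)(\chi_kf)\le g\chi_kf$. The maximal inequality for the resulting supermartingale gives
\[
\P\Bigl\{\sup_{t<\tau_k}Z(t)>\lambda\Bigr\}\le f(0,x_0,\al_0)/\lambda .
\]
Let $k\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\section{Stability of Nonlinear Systems}\label{sect-general}

Section \ref{subsect-upper} states the original criterion, corrects it and proves the corrected form. Section \ref{subsect-original} describes what can be said under the original hypotheses.

\subsection{Almost Sure Exponential Stability}\label{subsect-upper}

Let $V:\R^n\times\M\to[0,\infty)$ be continuous, with $V(\cdot,i)\in C^2(\R^n_0)$ for each $i$, and put
\[
\varphi(r)=r-1-\log r\ge0 .
\]
Given $p>0$, $c_1(i)>0$, $c_2(i)\in\R$ and $c_3(i),c_4(i),c_5(i)\ge0$, consider the following conditions, each for all $x\ne0$ and $i\in\M$:
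\begin{itemize}
\item[(i)] $V(x,i)\ge c_1(i)|x|^p$;
\item[(ii)] $\op V(x,i)\le c_2(i)V(x,i)$;
\item[(iii)] $|\sigma(x,i)'DV(x,i)|^2\ge c_3(i)V(x,i)^2$;
\item[(iv)] $\int\varphi\bigl(V(x+\gamma(x,i,z),i)/V(x,i)\bigr)\nu(\d z)\ge c_4(i)$;
\item[(v)] $\sum_{j\ne i}q_{ij}(x)\varphi\bigl(V(x,j)/V(x,i)\bigr)\ge c_5(i)$.
\end{itemize}
These are the five conditions of \citet[Theorem 3.1]{CWZZ}; we have rewritten (v) using $\sum_jq_{ij}=0$. That theorem asserts that, if also $V(\cdot,i)\in C^2(\R^n)$ and Assumption \ref{assump-jump} holds, then
\begin{equation}\label{eq-claim}
\limsup_{t\to\infty}\frac1t\log|X(t)|\le\delta:=\frac1p\max_{i\in\M}\bigl\{c_2(i)-\tfrac12c_3(i)-c_4(i)-c_5(i)\bigr\}\quad\text{a.s.}
\end{equation}

Jumps and switches both multiply $V$ by a ratio, so we treat them together. Let $\mu_{x,i}$ be the intensity of this ratio, that is, the measure on $[0,\infty)$ defined by
\[
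\int\psi\,\d\mu_{x,i}=\int\psi\Bigl(\frac{V(x+\gamma(x,i,z),i)}{V(x,i)}\Bigr)\nu(\d z)+\sum_{j\ne i}q_{ij}(x)\psi\Bigl(\frac{V(x,j)}{V(x,i)}\Bigr),\qquad\psi\ge0.
\]
For $0\le\e\le1$ set
\[
H_\e(x,i)=\int\varphi(r\vee\e)\,\mu_{x,i}(\d r),\qquad c_*(i)=\lim_{\e\downarrow0}\,\inf_{x\ne0}H_\e(x,i)\in[0,\infty].
\]
As $\e\downarrow0$, $H_\e$ increases to $H_0$, which is the sum of the left sides of (iv) and (v). Thus the best possible value of $c_4(i)+c_5(i)$ is $\inf_x\lim_\e H_\e(x,i)$. The correction is to take the limit and the infimum in the other order.

\begin{thm}\label{thm-main}
Suppose that $V$ satisfies \textup{(i)--(iii)}. Then
\begin{equation}\label{eq-main}
\limsup_{t\to\infty}\frac1t\log|X(t)|\le\frac1p\max_{i\in\M}\bigl\{c_2(i)-\tfrac12c_3(i)-c_*(i)\bigr\}\quad\text{a.s.}
\end{equation}
In particular, the origin is almost surely exponentially stable if the right side is negative. If $Q$ is constant and irreducible with invariant distribution $\pi$, then the maximum may be replaced by the average with respect to $\pi$.
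\end{thm}

The theorem follows from one pointwise estimate.

\begin{lem}\label{lem-power}
Suppose that $V$ satisfies \textup{(i)--(iii)}. For $0<\theta<1$, $0<\e\le1$, $x\ne0$ and $i\in\M$,
\begin{equation}\label{eq-power}
\frac{\op(V^\theta)(x,i)}{\theta V(x,i)^\theta}\le c_2(i)-(1-\theta)\e^\theta\bigl[\tfrac12c_3(i)+H_\e(x,i)\bigr].
\end{equation}
\end{lem}

\begin{proof}
Put $\varphi_\theta(r)=r-1-(r^\theta-1)/\theta$. The chain rule and the definition of $\op$ give
\[
\frac{\op(V^\theta)}{\theta V^\theta}=\frac{\op V}{V}-\frac{1-\theta}2\,\frac{|\sigma'DV|^2}{V^2}-\int\varphi_\theta\,\d\mu_{x,i}.
\]
Both $\varphi_\theta$ and $\varphi$ vanish at $r=1$ together with their first derivatives, and
\[
\varphi_\theta''(r)=(1-\theta)r^\theta\varphi''(r).
\]
Hence $\varphi_\theta\ge(1-\theta)\e^\theta\varphi$ on $[\e,\infty)$. Since $\varphi_\theta$ decreases on $[0,1]$, it follows that $\varphi_\theta(r)\ge(1-\theta)\e^\theta\varphi(r\vee\e)$ for all $r\ge0$. Now use (ii), (iii) and $\e^\theta\le1$.
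\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\e=\theta\in\{\frac12,\frac13,\dots\}$. Then \eqref{eq-power} gives $\op(V^\theta)\le\theta a_\theta V^\theta$, where
\[
a_\theta(i)=c_2(i)-(1-\theta)\theta^\theta\bigl[\tfrac12c_3(i)+\inf_{x\neq0}H_\theta(x,i)\bigr].
\]
This number is finite because $\op(V^\theta)>-\infty$. By Lemma \ref{lem-super} with $f=V^\theta$, almost surely
\[
\log V(X(t),\al(t))\le\xi_\theta/\theta+\int_0^ta_\theta(\al(s))\d s\qquad\text{whenever }X(t)\neq0.
\]
Together with (i), this yields
\[
\limsup_{t\to\infty}\frac pt\log|X(t)|\le\limsup_{t\to\infty}\frac1t\int_0^ta_\theta(\al(s))\d s\le\max_{i\in\M}a_\theta(i)\quad\text{a.s.}
\]
For an irreducible Markov chain, the middle term equals $\sum_i\pi_ia_\theta(i)$ a.s.\ by the ergodic theorem \citep[Theorem 3.8.1]{Norris}. Finally let $\theta\to0$. Since $(1-\theta)\theta^\theta\to1$, we have $a_\theta(i)\to c_2(i)-\frac12c_3(i)-c_*(i)$.
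\end{proof}

\begin{rem}
The order of the limits matters: first $t\to\infty$, then $\theta\to0$. In the appendix of \citet{CWZZ}, the parameter $\theta$ of the exponential martingale inequality is sent to $0$ with $t$ fixed, although the index $k_0$ supplied by the Borel--Cantelli lemma depends on $\theta$. For $\d X=X\,\d W$ and $V=x^2$, the inequality obtained in that step would say that $W(t)\le0$ for all $t$.
\end{rem}

\subsection{Results Under the Original Hypotheses}\label{subsect-original}

By Theorem \ref{thm-main}, the bound \eqref{eq-claim} holds whenever $c_*\ge c_4+c_5$. Here are some cases in which this is automatic.

\begin{coro}\label{coro-original}
Suppose that $V$ satisfies \textup{(i)--(v)} and that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] Assumption \ref{assump-jump} holds and $V(x,i)\le K|x|^p$ for some constant $K$;
\item[\textup{(b)}] $K:=\sup_{x\ne0,\,i\in\M}\int_{[0,1)}(\log r)^2\mu_{x,i}(\d r)<\infty$;
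\item[\textup{(c)}] $c_4\equiv0$, and either $c_5\equiv0$ or $Q$ is constant.
\end{itemize}
Then \eqref{eq-claim} holds. If $Q$ is constant and irreducible, the maximum in \eqref{eq-claim} may be replaced by the average with respect to $\pi$.
\end{coro}

\begin{proof}
We check that $c_*\ge c_4+c_5$, recalling that $H_0\ge c_4+c_5$.

(a) Every $\mu_{x,i}$ is carried by $[\e,\infty)$ with $\e=\varrho^p\min_jc_1(j)/K$. Hence $H_\e=H_0$.

(b) For $r<\e<1$ we have $\varphi(r)-\varphi(\e)\le\log(1/r)\le(\log r)^2/\log(1/\e)$. Hence $H_\e\ge H_0-K/\log(1/\e)$.

(c) If $c_5\equiv0$ there is nothing to prove. If $Q$ is constant, choose $\e$ so small that $q_{ij}\varphi(\e)\ge c_5(i)$ whenever $q_{ij}>0$. Either the truncation leaves the sum in (v) unchanged, or a single truncated term is at least $c_5(i)$. In both cases $H_\e\ge c_5$.
\end{proof}

Case (a) covers the functions $V(x,i)=\beta_i(x'G^2x)^{p/2}$, with $\beta_i>0$ and $G$ positive definite, that \citet[Proposition 4.2]{CWZZ} use for linear systems. These are not $C^2$ at the origin when $p<2$, but our proof does not require that. Case (c) covers all diffusions with Markovian switching.

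With no additional hypothesis at all, the bound $\delta$ still holds along a sequence of times.

\begin{thm}\label{thm-liminf}
Suppose that Assumption \ref{assump-jump} holds and that $V$ satisfies \textup{(i)--(v)}. Then
\[
\liminf_{t\to\infty}\frac1t\log|X(t)|\le\delta\quad\text{a.s.}
\]
In particular, the inequality in \eqref{eq-claim} holds a.s.\ on the event that $t^{-1}\log|X(t)|$ has a limit.
\end{thm}

The proof uses the same two lemmas with an exponent $\theta$ that decreases in time. It is given in Appendix \ref{sect-appendix}.

\section{Examples}\label{sect-examples}

Both examples satisfy every hypothesis of \citet[Theorem 3.1]{CWZZ} with $\delta<0$, including $V(\cdot,i)\in C^2(\R)$ and the standing convention $q_{ii}<0$. In both, $\limsup_{t\to\infty}t^{-1}\log|X(t)|=0$ a.s. They show that truncation is needed in (iv) and in (v), respectively. We use the fact that independent standard exponential variables $E_k$ satisfy $\limsup_kE_k=\infty$ a.s.

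\begin{example}[Jumps]\label{ex-jump}
Let $n=1$ and $\sigma=0$, and let $\nu$ be Lebesgue measure on $(0,1)$. Take two regimes with $q_{12}=q_{21}=1$. Nothing else will depend on the regime, so we omit it from the notation and take $c_3=c_5=0$. Write $u=-\log|x|$ and define
\begin{gather*}
A_z=\{2^k:k\ge1,\ 2^{-k}<z\},\qquad J(u,z)=1\wedge\operatorname{dist}(u,A_z),\\
\gamma(x,z)=x\bigl(e^{-J(u,z)}-1\bigr),\qquad\gamma(0,z)=0,\qquad b(x)=\int_0^1\gamma(x,z)\d z.
\end{gather*}
The function $J(\cdot,z)$ is $1$-Lipschitz with values in $[0,1]$. So $\partial_x\gamma=e^{-J}(1+\partial_uJ)-1\in[-1,1]$ almost everywhere, and $\gamma(\cdot,z)$ is $1$-Lipschitz. Assumptions \ref{assump-0}, \ref{assump-lip} and \ref{assump-jump} therefore hold with $\kappa=2$ and $\varrho=e^{-1}$. The drift cancels the compensator, so the motion is simple: at rate $1$ a uniform variable $z$ is drawn and $u$ moves to $u+J(u,z)$.

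Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,\frac13]$ and $\psi=1$ on $[\frac23,\infty)$. Put
\[
\Psi(u)=\sum_{k\ge1}2^k\psi(u-2^k),\qquad V(x)=|x|^3(1+|x|)^2e^{-\Psi(u)},\qquad V(0)=0.
\]
We have $\Psi\ge0$, and $\Psi',\Psi''=O(u)$ as $u\to\infty$. Hence $V$, $V'$ and $V''$ tend to $0$ at the origin, and $V\in C^2(\R)$. Since $\Psi(u)\le2(u\vee0)$, we have $V(x)\ge|x|^5$, which is (i) with $p=5$. The function $w(u)=-\log V(e^{-u})$ satisfies $w'\ge3+\Psi'$. In particular no jump increases $V$, so (ii) holds with $c_2=0$.

The integrand in (iv) is $\Delta-1+e^{-\Delta}$, where $\Delta=w(u+J(u,z))-w(u)\ge0$, and it increases with $\Delta$. There are two cases.
\begin{itemize}
\item Suppose $|u-2^k|\ge\frac13$ for all $k\ge1$. Then $J\ge\frac13$ and $\Delta\ge1$ for every $z$, so the integral is at least $e^{-1}$.
\item Suppose $|u-2^k|<\frac13$ for some $k\ge1$. For $z\le2^{-k}$ we have $J=1$, and $[u,u+1]$ contains $[2^k+\frac13,2^k+\frac23]$. So $\Delta\ge3+2^k$ for these $z$, and the integral is at least $2^{-k}\cdot2^k=1$.
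\end{itemize}
Thus (iv) holds with $c_4=e^{-1}$, and $\delta=-1/(5e)$.

Now let $X(0)=1$. Then $U=-\log X$ is a pure birth process on $\{0,1,2,\dots\}$. Its rate is $2^{-k}$ at the point $2^k$ for each $k\ge1$, and $1$ elsewhere. Its holding time at $2^k$ is $2^kE_k$, where the $E_k$ are independent standard exponential variables. At the time $t_k$ when it leaves $2^k$,
\[
0\ge\frac1{t_k}\log X(t_k)\ge-\frac{2^k+1}{2^kE_k}\ge-\frac2{E_k}.
\]
Since $t_k\to\infty$ and $X\le1$, we get $\limsup_{t\to\infty}t^{-1}\log X(t)=0>\delta$ a.s.

As $\al$ is an irreducible Markov chain, this also refutes \citet[Corollary 3.3]{CWZZ}. At $u=2^k$ we have $H_\e\le2^{-k}\varphi(\e)$. So $c_*=0$, and \eqref{eq-main} is an equality here.
\end{example}

\begin{example}[Switching]\label{ex-switch}
Let $n=1$, $\sigma=\gamma=0$ and $\M=\{1,2,3\}$, with $b(x,1)=0$ and $b(x,2)=b(x,3)=-x$. Take $c_3=c_4=0$. For $x\ne0$ put $\ell(x)=1+\log(1+1/|x|)$, so that $\ell\ge1$ and $-1<x\ell'(x)<0$. Define $V(0,i)=0$ and
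\[
V(x,i)=x^8e^{G_i(\ell(x))},\qquad G_1(\ell)=3\ell,\quad G_2(\ell)=\ell,\quad G_3(\ell)=2\ell(1+\sin\log\ell).
\]
On $[1,\infty)$ we have $0\le G_i\le4\ell$ and $|G_i'|\le5$, and $G_i''$ is bounded. Hence $V\ge x^8$, which is (i) with $p=8$. Near the origin $V=O(x^4)$, $DV=O(|x|^3)$ and $D^2V=O(x^2)$, so $V(\cdot,i)\in C^2(\R)$. Also $x\,DV\ge3V$.

The only nonzero switching rates are
\[
q_{12}(x)=\frac1{\ell(x)},\qquad q_{23}(x)=1\wedge\frac{V(x,2)}{V(x,3)},\qquad q_{31}(x)=1\wedge\frac{V(x,3)}{V(x,1)},
\]
and we give all three the value $1$ at $x=0$. Assumptions \ref{assump-0}, \ref{assump-lip} and \ref{assump-jump} hold. In regimes $2$ and $3$ the drift contributes at most $-3V$ to $\op V$ and the switching at most $V$. So we may take $c_2=-2$ and $c_5=0$ there. In regime $1$ a switch multiplies $V$ by $e^{-2\ell}$, and $\varphi(e^{-2\ell})\ge2\ell-1\ge\ell$. So we may take $c_2(1)=0$ and $c_5(1)=1$. Thus $\delta=-1/8$.

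Start from any $x_0\neq0$. As long as the process stays in regime $2$ or $3$, the quantity $\ell(X(t))$ increases towards infinity at speed less than $1$. We have $q_{23}=1$ when $\sin\log\ell\le-\frac12$, and $q_{31}=1$ when $\sin\log\ell\ge\frac12$. Both sets of values of $\ell\ge1$ have infinite Lebesgue measure. Hence every sojourn in regime $2$ or $3$ is finite a.s., and regime $1$ is visited infinitely often.

During the $k$th visit, $X$ rests at a point $x_k$ for a time $\ell(x_k)E_k$. By the strong Markov property, the $E_k$ are independent standard exponential variables. At the end $t_k$ of this visit, $\log|X(t_k)|\ge-\ell(x_k)$ and $t_k\ge\ell(x_k)E_k$, so
\[
\frac1{t_k}\log|X(t_k)|\ge-\frac1{E_k}.
\]
Since $t_k\to\infty$ and $|X|\le|x_0|$, we again get $\limsup_{t\to\infty}t^{-1}\log|X(t)|=0>\delta$ a.s.
\end{example}

\section{Conclusions and Further Remarks}\label{sect-conclusion}

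Conditions (iv) and (v) can be met by very rare events in which $V$ falls by a very large factor. The wait for such an event can be much longer than all the time that has already elapsed, and this is why \eqref{eq-claim} fails. The constant $c_*$ discards exactly the contribution of these events. With it, the criterion follows from a comparison of second derivatives and the maximal inequality. Without it, the bound $\delta$ remains valid for the lower limit but not for the upper limit.

The examples do not bear on the moment stability results of \citet{CWZZ}. In fact, Lemma \ref{lem-super} with $f=V$ and constant $g$ shows that the almost sure conclusion of their Theorem 3.4(b) holds for every $p>0$, and not only for $p\le2$.

\appendix
\section{Proof of Theorem \ref{thm-liminf}}\label{sect-appendix}

Write $d=\frac12c_3+c_4+c_5$, $a=p\delta=\max_i\{c_2(i)-d(i)\}$ and $C=\max_ic_2(i)$. For $x\neq0$ put
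\[
\e(x,i)=\frac{c|x|^p}{V(x,i)}\in(0,1],\qquad\text{where }c=\varrho^p\min_jc_1(j).
\]
By (i) and Assumption \ref{assump-jump}, the measure $\mu_{x,i}$ is carried by $[\e(x,i),\infty)$. So $H_{\e(x,i)}(x,i)=H_0(x,i)\ge c_4(i)+c_5(i)$.

For $\eta\in\{\frac12,\frac13,\dots\}$ let $\theta(t)=\eta/(1+t)$ and $f(t,x,i)=V(x,i)^{\theta(t)}$. Lemma \ref{lem-power}, applied at each point with $\e=\e(x,i)$, gives
\[
\frac{(\partial_t+\op)f}{f}\le\frac{\eta}{1+t}\Bigl[c_2(i)-(1-\theta(t))\,\e(x,i)^{\theta(t)}d(i)-\frac{\log V(x,i)}{1+t}\Bigr].
\]
The right side is continuous for $x\neq0$. Let $Y(t)=(1+t)^{-1}\log V(X(t),\al(t))$. By Lemma \ref{lem-super}, almost surely, for every $\eta$ and every $t$ with $X(t)\ne0$,
\begin{equation}\label{eq-Y}
Y(t)\le\frac{\xi_\eta}\eta+\int_0^t\Bigl[c_2(\al(s))-(1-\theta(s))\,\e(X(s),\al(s))^{\theta(s)}d(\al(s))-Y(s)\Bigr]\frac{\d s}{1+s}.
\end{equation}
The same lemma with $f=V$ and $g=C$ shows that, almost surely, $Y(t)\le(\xi+Ct)/(1+t)$ whenever $X(t)\neq0$.

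Take a path on which all these inequalities hold, and suppose that
\[
\lambda:=\liminf_{t\to\infty}\frac pt\log|X(t)|>a.
\]
Then $X(t)\ne0$ for large $t$, and (i) gives $a<\lambda\le\liminf Y\le\limsup Y\le C$. Since
\[
\e(X(s),\al(s))^{\theta(s)}=\exp\Bigl\{\eta\Bigl[\frac{\log c+p\log|X(s)|}{1+s}-Y(s)\Bigr]\Bigr\},
\]
the lower limit of this quantity as $s\to\infty$ is at least $e^{-\eta(C-a)}$. As $d\ge0$, the upper limit of the bracket in \eqref{eq-Y} is therefore at most
\[
\max_{i\in\M}\bigl\{c_2(i)-e^{-\eta(C-a)}d(i)\bigr\}-\lambda.
\]
This tends to $a-\lambda<0$ as $\eta\to0$, so it is negative for some $\eta$. Because $\int_0^\infty\d s/(1+s)=\infty$, \eqref{eq-Y} then forces $Y(t)\to-\infty$. This contradicts $\liminf Y>a$. Hence $\lambda\le a$ almost surely. \qed

\end{document}
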